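\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mfK}{\mathfrak{K}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

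\begin{document}
\setcounter{tocdepth}{1}

\title[Left-connectedness of cells up to density zero]{Left-connectedness of Kazhdan--Lusztig cells in classical affine Weyl groups up to density zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove Lusztig's conjecture on the connectedness of left cells, up to a subset of density zero, for every left cell of every affine Weyl group of classical type. A left cell has on the order of $N^r$ elements of length at most $N$, where $r$ is the rank of the reductive centralizer of the associated nilpotent element. We show that all but $O(N^{r-1})$ of them lie in one left-connected component. The proof reduces the problem, in any type, to cells with $r\le 1$, and treats these by estimating eigenvalues of translations on the $K$-theory of Springer fibers.
\end{abstract}
\maketitle
\tableofcontents
\pagestyle{plain}

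\section{Introduction}

Kazhdan and Lusztig \cite{KL79} divided each Coxeter group $(W,S)$ into left, right and two-sided cells. In the symmetric group the left cells are the fibers of the recording tableau, and by Knuth's theorem one can travel through such a fiber one simple reflection at a time. In general, a subset of $W$ is called \textit{left-connected} if any two of its elements are joined inside the subset by a chain
$$x,\quad s_1x,\quad s_2s_1x,\quad\ldots\qquad(s_i\in S).$$
In 1983, Lusztig \cite{Asai} conjectured that every left cell of an affine Weyl group is left-connected. Equivalently, the left cells should be the left-connected components of the two-sided cells.

In type $\widetilde A$ the conjecture was proved by Shi \cite{Shi86}, using his affine Robinson--Schensted correspondence, which is now usually computed by the affine matrix ball construction \cite{CPY}. Already in this case Knuth moves are not enough, since an infinite left cell can be a union of finite Knuth classes \cite{CLP}. Boixeda Alvarez, Ying and Yue \cite{BYY} rely on Shi's theorem to determine the cells of rectangular type, which they then match with relative positions of components of affine Springer fibers.

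Much less is known in the other types. Xi \cite{Xi} showed that a left cell has finitely many left-connected components. The conjecture holds for the lowest two-sided cell \cite{Shi88} and in rank two \cite{LusI,Gui}, and it has been checked in further cases of small rank or small $a$-value. These verifications use explicit descriptions of the cells, which are hard to obtain. Even the number of left cells in the second lowest two-sided cell was determined only recently \cite{XZ}; see also \cite{Par}.

In this paper, we treat all left cells in the classical types at once. Let $\Gamma$ be a left cell, let $e$ be the nilpotent element attached to its two-sided cell, and let $r$ be the rank of the reductive centralizer of $e$. We prove in Theorem \ref{main} that $\Gamma$ has a left-connected component $\Gamma^\circ$ with
$$\#\{x\in\Gamma^\circ\mid \ell(x)\le N\}\asymp N^r,\qquad \#\{x\in\Gamma\setminus\Gamma^\circ\mid \ell(x)\le N\}=O(N^{r-1}).$$
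Thus the left cells in a two-sided cell correspond bijectively to its left-connected components of positive density. The same holds for cells of large enough rank $r$ in the exceptional types. This falls short of the full conjecture. We obtain $\Gamma=\Gamma^\circ$ when $r=0$, but for $r>0$ we do not exclude additional components of density zero.

Our main tool is the limit $v\to\infty$ of left multiplication operators in the Hecke algebra. It shows that, far out along a face of a Weyl chamber, cells are controlled by the cells of a Levi subgroup. An isoperimetric argument then reduces the theorem to $r\le1$. For $r\le 1$ we follow a straight line through the alcove picture. This produces a large eigenvalue of a translation, which we compare with the Jordan type of $e$.

Several ingredients have earlier sources. The limit $v\to\infty$ comes from Lusztig \cite{LusII} and is close to Geck's leading matrix coefficients \cite{Geck}. The alcove module in Section 3 is a parabolic version of Lusztig's periodic module \cite{Lus80}, and our patterns are affine versions of those of Billey and Braden \cite{BB}. The action of longest elements on cells was studied by Mathas \cite{Mat} and Bonnaf\'e \cite{Bon}. The extremal argument in Section 5 is modeled on that of Akasaka and Kashiwara for crystals \cite{AK}.

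Section 2 collects the facts on cells that we need and sets up the limit. Section 3 describes cells at infinity in any type. Section 4 contains the input from Springer fibers. Sections 5 and 6 handle $r=0$ and $r=1$, and Section 7 completes the proof.

\section{Combinatorial preliminaries}

\subsection{Affine Weyl Groups}
Let $V$ be a Euclidean space and $\Phi$ a reduced root system spanning $V^*$. The reflections in the hyperplanes $\{\alpha=k\}$, for $\alpha\in\Phi$ and $k\in\mbZ$, generate the \textit{affine Weyl group} $W=W_0\ltimes Q$, where $Q$ is the coroot lattice. Let $A_0$ be the fundamental alcove and $S$ the set of reflections in its walls. The \textit{relative position} of two alcoves is
$$\pos(gA_0,g'A_0)=(g')^{-1}g.$$
If $B^s$ is the neighbor of $B$ across its wall of type $s$, then $\pos(A,B^s)=s\pos(A,B)$. The length drops exactly when this wall separates $B$ from $A$.

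Let $I\subset S$ generate a finite group $W_I$, with longest element $w_I$. We write $x=x_Ix^I$, where $x_I\in W_I$ and $x^I$ is the shortest element of $W_Ix$.

\subsection{Kazhdan--Lusztig Cells and the Asymptotic Hecke Algebra}
Put $\mcK=\mbR((v^{-1}))$ and $\mcO=\mbR[[v^{-1}]]$. The Hecke algebra $H$ over $\mcK$ has the standard basis $T_x$, with $T_s^2=1+(v-v^{-1})T_s$. It also has the Kazhdan--Lusztig basis $C_x\in T_x+\sum_{y<x}v^{-1}\mbZ[v^{-1}]T_y$, whose structure constants $h_{x,y,z}$ have nonnegative coefficients. The following facts hold for finite and affine Weyl groups \cite{LusII,LusIII}, \cite[Chapters 14, 15, 18]{Lus03}, and we use them freely.
\begin{enumerate}
\item Lusztig's $a$-function is bounded and restricts to the $a$-function of each $W_I$. If $x\le y$ in the left, right or two-sided preorder, then $a(x)\ge a(y)$, with equality only if $x\sim y$ for the same preorder.
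\item There are finitely many left cells, and $x\sim_{LR}x^{-1}$. A left cell and a right cell in the same two-sided cell intersect.
\item The \textit{asymptotic Hecke algebra} $J$ is the real algebra with basis $t_x$ in which the coefficient of $t_z$ in $t_xt_y$ is that of $v^{a(z)}$ in $h_{x,y,z}$. It is the direct sum of ideals $J_\bc$ indexed by the two-sided cells. Each left cell contains one distinguished involution $d$ and spans $Jt_d$, and $\sum_dt_d=1$.
\item We have $x\sim_Lx'$ iff $t_{x'}$ occurs in $t_zt_x$ for some $z$. In that case $z\sim_Rx'$, $z^{-1}\sim_Rx$, and $t_x$ occurs in $t_{z^{-1}}t_{x'}$. The analogous statement holds on the right.
\item The formula $\phi(C_x)=\sum_{d}\sum_{z\sim_Ld}h_{x,d,z}t_z$ defines a homomorphism $\phi:H\to J\otimes\mcK$. On a left cell module, in the basis $C_x\leftrightarrow t_x$, an element $h\in H$ acts as left multiplication by $\phi(h)$.
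\end{enumerate}
By (1), if $x$ and $sx$ lie in the same two-sided cell, then they lie in the same left cell. A \textit{component} will always mean a left-connected component of a left cell.

Let $G$ be the complex adjoint group whose roots are the coroots of $\Phi$. For a nilpotent $e\in\mathrm{Lie}(G)$, let $\mcB_e$ be its Springer fiber and let $F\subset G$ be the centralizer of an $\mathfrak{sl}_2$-triple containing $e$.

\begin{Theorem}[{\cite[Theorem 4.8]{LusIV}, \cite[Theorem 4]{BO}}]\label{BO}
The two-sided cells $\bc$ of $W$ are in bijection with the orbits of nilpotent elements $e$, and $a(\bc)=\dim\mcB_e$. There is a finite $F$-set $Y$ of centrally extended points such that $J_\bc$ is the convolution algebra of $F$-equivariant vector bundles on $Y\times Y$, twisted by these central extensions. The $t_x$ correspond to the irreducible bundles.
\end{Theorem}

We call the rank $r$ of the identity component $F^\circ$ the \textit{rank} of $\bc$ and of its left cells. A left cell $\Gamma\subset\bc$ corresponds to the orbit of a point $y\in Y$. Its elements are the irreducible twisted $F_y$-equivariant bundles on $Y\times\{y\}$. The twist is trivial at $(y,y)$, so the bundles supported there give a subset $\Irr(F_y)\subset\Gamma$, whose elements multiply by tensor product.

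\subsection{Integral Elements}
Consider the lattice $\mcL=\bigoplus_x\mcO T_x=\bigoplus_x\mcO C_x$. We identify $\mcL/v^{-1}\mcL$ with $J$ by sending both $T_x$ and $C_x$ to $t_x$, and we declare the $t_x$ to be orthonormal.

\begin{Definition}
An element $h\in H$ is \textit{integral} if $h\mcL\subset\mcL$. Its \textit{reduction} $\bar h$ is the induced operator on $J$.
\end{Definition}

\begin{Lemma}\label{integral}
Let $W$ be a finite or affine Weyl group. An element $h$ is integral iff $\phi(h)\in J\otimes\mcO$, and then $\bar h$ is left multiplication by $\phi(h)\bmod v^{-1}$. Every element of $J$ arises in this way.
\end{Lemma}
\begin{proof}
Left multiplication by $T_s$ has a symmetric matrix in the standard basis. Hence the transpose of $h$ is its image $h^*$ under the anti-involution $T_x\mapsto T_{x^{-1}}$. Suppose $h$ is integral and $t_{x'}$ occurs in $\bar ht_x$. Then $x'\le_Lx$, and applying this to $h^*$ gives $x\le_Lx'$. So $\bar h$ preserves the span of each left cell. By (5), $\phi(h)=\sum_d\phi(h)t_d$ lies in $J\otimes\mcO$ and $\bar h$ is as stated.

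Conversely, let $\phi(h)\in J\otimes \mcO$, and let $k\ge0$ be minimal with $v^{-k}h$ integral. If $k>0$, the reduction of $v^{-k}h$ is nonzero by minimality and zero by the previous paragraph. So $k=0$.

Finally we show that for all $z$ and all $m\ge0$ there is an $h$ with $\phi(h)\equiv t_z$ modulo $v^{-m}J\otimes\mcO$. We have
$$\phi(v^{-a(z)}C_z)\in t_z+\sum_{a(y)=a(z)}v^{-1}\mcO t_y+\sum_{a(y)>a(z)}\mcK t_y.$$
The claim follows by descending induction on $a(z)$ and, for fixed $a(z)$, by induction on $m$.
\end{proof}

From now on we regard $\bar h$ as an element of $J$. Since $h$ is a polynomial in the $T_s$, the lemma has the following consequence: if $t_{x'}$ occurs in $t_zt_x$, then $\ell(x'x^{-1})$ is bounded in terms of $z$ alone.

\subsection{Generalized Knuth Classes}
\begin{Definition}
A \textit{generalized left Knuth move} replaces $x=x_Ix^I$ by $ux^I$, where $W_I$ is finite and $u\sim_Lx_I$ in $W_I$. These moves generate an equivalence relation, whose classes we call \textit{generalized Knuth classes}.
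\end{Definition}

Let $H_I$ and $J_I$ be the algebras attached to $W_I$. In the standard basis, $H$ is a direct sum of copies of the left regular representation of $H_I$. So an integral element of $H_I$ is integral in $H$, and Lemma \ref{integral} gives a homomorphism $\iota:J_I\to J$. The product $\iota(t_z)t_x$ is obtained from $t_zt_{x_I}$ by replacing each $t_u$ with $t_{ux^I}$.

It follows that $x'$ is obtained from $x$ by a move iff $t_{x'}$ occurs in some $\iota(t_z)t_x$. In particular, a generalized Knuth class lies in one left cell, and its span is stable under every $\iota(J_I)$. For a distinguished involution $d\in W_I$, the element $\iota(t_d)$ fixes $t_x$ if $x_I\sim_Rd$ and kills it otherwise. As it commutes with right multiplications, we recover the known fact that
\begin{equation}\label{restrict}
x\sim_Rx'\quad\Longrightarrow\quad x_I\sim_Rx'_I\text{ in }W_I.
\end{equation}

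We need the following known cases of Lusztig's conjecture.

\begin{Theorem}\label{known}
Left cells are left-connected in type $\widetilde A$ and in the finite types $A,B,D$. Hence generalized Knuth classes are left-connected in types $\widetilde B,\widetilde C,\widetilde D$.
\end{Theorem}
\begin{proof}
Type $\widetilde A$ is due to Shi \cite{Shi86}. In types $A$ and $B$, the moves with $|I|=2$ are transitive on each left cell \cite{KL79}, \cite[Theorem 3.2.2]{Gar}, and left cells of dihedral groups are left-connected. The type $D$ version of this transitivity theorem \cite{MP} uses in addition moves inside the eight left cells of $W(D_4)$ with $a$-value $3$. Four of these contain some $w_I$. Every element of such a cell has $w_I$ as a right factor, so the cell is left-connected by (1). The other four are obtained from them by multiplying by the longest element.
\end{proof}

Let $\bb$ be a two-sided cell of a finite $W_I$. The map $\phi$ for $W_I$ is an isomorphism, so the unit of $J_{I,\bb}$ corresponds to a central idempotent $\varepsilon_\bb=\varepsilon_\bb^*\in H_I$. It is integral, and $\bar\varepsilon_\bb$ projects $J$ onto the span of $\{t_x\mid x_I\in\bb\}$. Put
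$$\kappa(\bb)=a(w_I\bb)-a(\bb).$$
Multiplication by $w_I$ reverses the order on cells, so $\bb'<_{LR}\bb$ implies $\kappa(\bb')<\kappa(\bb)$. By \cite[5.11--5.12]{Lus84} and \cite[Theorem 9.2.2]{GP}, we have $T_{w_I}^2\varepsilon_\bb=v^{-2\kappa(\bb)}\varepsilon_\bb$, and the sum of all reflections acts by $\kappa(\bb)$ on the special representation of $\bb$. Here the cell $\{1\}$ is matched with the trivial representation.

\begin{Lemma}\label{twist}
The element $\Theta_\bb=v^{\kappa(\bb)}T_{w_I}\varepsilon_\bb=v^{-\kappa(\bb)}T_{w_I}^{-1}\varepsilon_\bb$ is integral, and $\bar\Theta_\bb$ restricts to an isometry of $\bar\varepsilon_\bb J$.
\end{Lemma}
\begin{proof}
The matrix of $\Theta_\bb$ is symmetric with square $\varepsilon_\bb$. So the sum of the squares of the entries in any column lies in $\mcO$. Leading terms of squares in $\mcK$ cannot cancel, hence all entries lie in $\mcO$. Now reduce the identity $\Theta_\bb^*\Theta_\bb=\varepsilon_\bb$.
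\end{proof}

\section{Structure of Kazhdan--Lusztig cells at infinity}

In this section $W$ is any affine Weyl group. We make a left cell $\Gamma$ into a connected graph: $x$ and $x'$ are \textit{neighbors} if $C_{x'}$ occurs in some $C_sC_x$, or vice versa. Distances in $\Gamma$ refer to this graph.

If $x$ and $x'$ are neighbors, then by (4) and (5), $t_{x'}$ occurs in $t_zt_x$ for some $z$ in a fixed finite set. So $\ell(x'x^{-1})$ is bounded and the graph has bounded degree. Conversely, if $t_{x'}$ occurs in $t_zt_x$, then $C_{x'}$ occurs in $C_zC_x$. By positivity, the distance from $x$ to $x'$ is then at most $\ell(z)$.

Let $\Gamma$ have rank $r$ and correspond to $y\in Y$. Choose a maximal torus $T\subset F^\circ$ and identify its character lattice with $\mbZ^r$. Let $E_\mu$ be the irreducible $F^\circ$-module with extremal weight $\mu$, and choose $\psi(\mu)\in\Irr(F_y)$ containing $E_\mu$.

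\begin{Lemma}\label{psi}
The map $\psi:\mbZ^r\to\Gamma$ has the following properties.
\begin{enumerate}
\item Its fibers have bounded size, and adjacent lattice points have images at bounded distance. Any $U\in\Irr(F_y)$ containing $E_\mu$ is at bounded distance from $\psi(\mu)$.
\item For each $x\in\Gamma$, the element $t_x$ occurs in some $t_zt_U$, where $z$ lies in a fixed finite set and $U\in\Irr(F_y)$ contains an $E_\mu$ with $|\mu|=O(\ell(x)+1)$.
\end{enumerate}
Consequently $\Gamma$ has $\asymp N^r$ elements of length at most $N$, and so does $\Gamma\cap\mcR$ for each right cell $\mcR$ in the same two-sided cell.
\end{Lemma}
\begin{proof}
Weights with the same image are conjugate under the normalizer of $T$ in $F_y$, which acts on $\mbZ^r$ through a finite group. By the PRV theorem \cite{Kum}, $E_{\mu+\nu}$ occurs in $E_\nu\otimes E_\mu$. So any $U\in \Irr(F_y)$ containing $E_{\mu+\nu}$ occurs in $\mbC[F_y/F^\circ]\otimes\psi(\nu)\otimes\psi(\mu)$. Taking $|\nu|\le1$ gives (1).

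For each $F_y$-orbit in $Y$, choose one $z\in\Gamma$ supported on it. If $x$ has the same support as $z$, then $t_{z^{-1}}t_x$ has a nonzero fiber at $(y,y)$. So it contains some $t_U$, and $t_x$ occurs in $t_zt_U$. Split the central extensions over $T$. Then the weights of $T$ on fibers add under convolution. Since $t_x$ occurs in $\phi(C_{s_1})\cdots\phi(C_{s_m})t_d$ for a reduced word $x=s_1\cdots s_m$, the weights of $x$ and of $U$ are $O(\ell(x)+1)$. This gives (2).

The upper bound in the last statement follows from (2). The lower bound follows from (1), using the constituents of $t_zt_{\psi(\mu)}$ for a fixed $z\in\Gamma\cap\mcR$.
\end{proof}

A \textit{parabolic datum} $P=(\Phi_M,\Phi_U)$ consists of the roots that vanish and the roots that are positive on some vector of $V$. Let $V^M$ be the common kernel of the roots in $\Phi_M$, and put $\cork P=\dim V^M$. The hyperplanes with roots in $\Phi_M$ define an affine Weyl group $W_M\subset W$. Each alcove $A$ lies in a unique alcove $A_M$ of $W_M$. We take $(A_0)_M$ as the fundamental one, and write $\pos_M(A,B)\in W_M$ for the relative position of $A_M$ and $B_M$.

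\begin{Definition}
Let $\xi(A,B)$ be the vector from the barycenter of $A$ to that of $B$. The pair $(A,B)$ is \textit{$R$-deep} for $P$ if $\alpha(\xi(A,B))\ge R$ for all $\alpha\in\Phi_U$. An element $x\in W$ is \textit{$R$-deep} if $(A_0,x^{-1}A_0)$ is. We put $\xi_x=\xi(A_0,x^{-1}A_0)$ and call $\pi_M(x)=\pos_M(A_0,x^{-1}A_0)$ the \textit{pattern} of $x$.
\end{Definition}

\begin{Lemma}\label{model}
Let $h\in H$ be integral and let $P$ be a parabolic datum. There are a number $R$ and, for each alcove $A$, a real matrix $m_A(B',B)$ indexed by alcoves and depending only on $A_M$, such that:
\begin{enumerate}
\item if $(A,B)$ is $R$-deep, then $\bar h\,t_{\pos(A,B)}=\sum_{B'}m_A(B',B)\,t_{\pos(A,B')}$;
\item $m_A$ is invariant under translation of $(B',B)$ by $Q\cap V^M$;
\item if each $W_M$-orbit of alcoves is identified with $W_M$ by $B\mapsto\pos_M(A,B)$, then the block of $m_A$ between any two orbits is left multiplication by an element of the asymptotic algebra of $W_M$.
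\end{enumerate}
\end{Lemma}
\begin{proof}
We give each hyperplane a \textit{far side}. If its root lies in $\Phi_M$, this is the side not containing $A$. If its root is $\alpha\in\Phi_U$, it is the side on which $\alpha$ is larger. On the $\mcK$-vector space with the alcoves as a basis, define
$$T_sB=\begin{cases}B^s+(v-v^{-1})B,&\text{if $B$ is on the far side of its wall of type $s$},\\ B^s,&\text{otherwise.}\end{cases}$$
Write $h$ as a noncommutative polynomial in the $T_s$, and let $\widetilde m_A$ be the matrix of the resulting operator. It is invariant under $Q\cap V^M$.

Let $R$ be large compared with the degree of the polynomial. If $(A,B)$ is $R$-deep, then for every hyperplane met in computing $hB$, the far side is the side not containing $A$. So the column of $B$ is the expansion of $hT_{\pos(A,B)}$. Every column is a translate of such a column, hence $\widetilde m_A$ has entries in $\mcO$. Its reduction $m_A$ satisfies (1) and (2).

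For (3), we may apply an element of $W_M$ and assume $A_M=(A_0)_M$. For a simple reflection $\sigma$ of $W_M$, put $BT_\sigma=\sigma B+(v-v^{-1})B$ if $B$ is on the far side of the mirror of $\sigma$, and $BT_\sigma=\sigma B$ otherwise. On each $W_M$-orbit this is the right regular representation of the Hecke algebra $H_M$ of $W_M$.

We claim that $T_\sigma$ commutes with $T_s$. The reflection $\sigma$ respects the far sides of all hyperplanes other than its mirror, because it is simple in $W_M$ and its linear part preserves $\Phi_U$. This proves the claim on $B$ unless the wall of type $s$ of $B$ is the mirror. In that case both operators preserve the span of $B$ and $B^s$, and they agree on it.

Hence each block of $\widetilde m_A$ is left multiplication by an element of $H_M$. This element is integral, so Lemma \ref{integral} for $W_M$ gives (3).
\end{proof}

\begin{Theorem}\label{levi}
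There is a number $R$ such that, for every $P$ and all $R$-deep $x,x'\in W$:
\begin{enumerate}
\item the pattern of any neighbor of $x$ lies in the left cell of $\pi_M(x)$ in $W_M$;
\item if $\pi_M(x)\sim_L\pi_M(x')$ in $W_M$, then $x\sim_{LR}x'$;
\item if $\pi_M(x)$ and $\pi_M(x')$ lie in the same component in $W_M$, then $x$ and $x'$ lie in the same component in $W$.
\end{enumerate}
\end{Theorem}
\begin{proof}
For (1), apply Lemma \ref{model} to integral lifts of the finitely many $t_z$ that produce neighbors.

For (2), let $\bar h$ be the unit of some $J_\bc$, and apply Lemma \ref{model} to the opposite datum $(\Phi_M,-\Phi_U)$. By its parts (1) and (2), the matrices are diagonal. Put $B=x^{-1}A_0$ and $B'=(x')^{-1}A_0$, and choose $g\in W_M$ with $gB'_M=B_M$. The pairs $(B,A_0)$ and $(gB',gA_0)$ are $R$-deep for the opposite datum, and their relative positions are $x^{-1}$ and $(x')^{-1}$. Therefore
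$$x\in\bc\iff m_B(A_0,A_0)=1,\qquad x'\in\bc\iff m_B(gA_0,gA_0)=1.$$
These entries lie in one block, at the positions $\pi_M(x)^{-1}\sim_R\pi_M(x')^{-1}$. A diagonal operator that commutes with right multiplications is constant on right cells. So the two entries agree.

For (3), let $R_0$ work in (1) and (2), and take $R=R_0+2$. First suppose $\pi_M(x)=\pi_M(x')$. Join points close to the barycenters of $B$ and $B'$ by a generic segment. All alcoves along it are $R_0$-deep and have the same pattern. By (2) they lie in one two-sided cell, hence in one component. Next let $u$ and $\sigma u$ lie in one left cell of $W_M$, with $\sigma$ simple. Choose adjacent alcoves with these patterns and translate them by $Q\cap V^M$ until both are $R$-deep. By (2) they lie in one component. These two cases imply (3).
\end{proof}

We fix this $R$ for the rest of the paper.

\begin{Corollary}\label{rank}
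Let $x$ be $R$-deep for $P$. If the cells of $x$ and $\pi_M(x)$ have ranks $r$ and $r'$, then $r'+\cork P\le r$.
\end{Corollary}
\begin{proof}
The left cell of $\pi_M(x)$ has $\asymp N^{r'}$ elements $u$ of length at most $N$. Each alcove $u^{-1}A_0$ has $\asymp N^{\cork P}$ translates under $Q\cap V^M$ that are $R$-deep and at distance $O(N)$ from $A_0$. By Theorem \ref{levi}(2), they all correspond to elements of the two-sided cell of $x$. Now use Lemma \ref{psi}.
\end{proof}

Given a threshold $R'>0$, we attach a datum $P(x)$ to every $x\in W$. Choose positive roots for which $\xi_x$ is dominant. Let $\Phi_M$ be generated by the simple roots with $\alpha(\xi_x)<R'$, and let $\Phi_U$ consist of the other positive roots. Then $x$ is $R'$-deep for $P(x)$, and $\xi_x$ is at bounded distance from $V^M$. Hence, for $q\ge0$,
\begin{equation}\label{count}
\#\{x\in W\mid \ell(x)\le N,\ \cork P(x)\le q\}=O(N^q).
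\end{equation}

\section{Springer fibers and eigenvalues of translations}

In this section and the next, $W$ has type $\widetilde C_n$ ($n\ge2$), $\widetilde B_n$ ($n\ge3$) or $\widetilde D_n$ ($n\ge4$). We take $V=\mbR^n$ with the hyperplanes $x_i\pm x_j\in\mbZ$. In type $\widetilde B_n$ we add $x_i\in\mbZ$, and in type $\widetilde C_n$ we add both $x_i\in\mbZ$ and $x_i\in\frac12+\mbZ$. The Lie algebra of $G$ is $\mathfrak{so}_{2n+1}$ in type $\widetilde C_n$, $\mathfrak{sp}_{2n}$ in type $\widetilde B_n$, and $\mathfrak{so}_{2n}$ in type $\widetilde D_n$.

Fix a two-sided cell $\bc$. Let $\lambda_1\ge\cdots\ge\lambda_l>0$ be the Jordan type of $e$ in the standard representation. Let $\widetilde F$ be the preimage of $F$ in the simply connected cover of $G$, and let $\gamma$ be the cocharacter given by the $\mathfrak{sl}_2$-triple. The weights of $\gamma$ on $\ker e$ are $\lambda_1-1,\ldots,\lambda_l-1$.

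Let $1\le k\le n$, with $k<n$ unless the type is $\widetilde C_n$. Let $\tau_k\in W$ be the translation by $(2,\ldots,2,0,\ldots,0)$, with $k$ nonzero entries, and let $S_k\subset W_0$ permute the first $k$ coordinates. For a complex $J_\bc$-module $E$, we let $H$ act on $E\otimes_\mbR\mcK$ through $\phi$.

\begin{Proposition}\label{eigen}
There is a finite-to-one map $E\mapsto s_E$ from simple complex $J_\bc$-modules to semisimple classes in $\widetilde F$ with the following property. Suppose $\Sigma\subset S$ and $(\tau,W_\Sigma)$ is $W$-conjugate to $(\tau_k,S_k)$. Then each eigenvalue of $T_\tau^{-1}$ on $C_{w_\Sigma}(E\otimes\mcK)$ has the form
$$\det\big(s_E\gamma(v)\,\big|\,L\big)^{\pm2},$$
where $L\subset\ker e$ is a $k$-dimensional subspace stable under $s_E$ and $\gamma$.
\end{Proposition}
\begin{proof}
We first reduce to $(\tau,W_\Sigma)=(\tau_k,S_k)$. Let $w$ conjugate the first pair to the second. Taking $w$ shortest in $wW_\Sigma$, we may assume $w\Sigma w^{-1}\subset S$. Put $w_m=w\tau^m$. For large $m$, the Iwahori--Matsumoto length formula gives $\ell(w_{m+1})=\ell(w_m)+\ell(\tau)$, so $T_{w_m}T_\tau=T_{\tau_k}T_{w_m}$. For $s\in\Sigma$ and $s'=wsw^{-1}$ we have $w_ms=s'w_m$, so $T_{w_m}T_s=T_{s'}T_{w_m}$. Conjugation by $T_{w_m}$ gives the reduction.

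The module $E$ occurs in the restriction of a simple module for the asymptotic algebra of the extended affine Weyl group. By \cite[Theorems 4.2 and 4.8]{LusIV}, such a module is indexed by a semisimple class $s_E$ in $\widetilde F$ and an irreducible representation of a finite group. Its pullback by $\phi$ is a standard module of \cite{KL87}, that is, a direct summand of the equivariant $K$-group of $\mcB_e$ specialized at $s_E\gamma(v)$. We normalize the action as in \cite[Section 3]{TX}, so that $C_s$ acts by zero when $e$ is regular.

By the proof of \cite[Proposition 3.6]{TX}, the class of $C_{w_\Sigma}$ is supported on the component of the Steinberg variety indexed by $w_\Sigma$. So its image comes from the $K$-group of the set of flags in $\mcB_e$ for which $e$ lies in the nilradical of the parabolic subalgebra of type $\Sigma$. For such a flag, the $k$-dimensional member $L$ lies in $\ker e$. The element $T_{\tau_k}$ acts by tensoring with the line bundle $(\det L)^{\pm2}$. By localization, its eigenvalues are characters of this bundle at fixed points.
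\end{proof}

\section{Generalized Knuth classes in the classical types}

Call $\lambda$ \textit{admissible} if its parts are all odd (orthogonal case) or all even (symplectic case), and $\lambda_j=\lambda_{j+1}$ for at most one $j<l$. The group $F^\circ$ is isogenous to a product of special orthogonal and symplectic groups on the multiplicity spaces of the parts. Hence $F^\circ$ is trivial iff $\lambda$ is admissible with distinct parts, and it is a one-dimensional torus iff $\lambda$ is admissible with a repeated part. For admissible $\lambda$ we have $l\le n$ in type $\widetilde B_n$. The same holds in type $\widetilde D_n$, since there $2n\ge3l-4$. So Proposition \ref{eigen} applies to all $k<l$.

We first recall the two-sided cells of the finite groups $W(X_m)$, for $X=B,D$. Put $\eta_i=1$ if $X=B$ and $i$ is odd, or if $X=D$ and $i$ is even. Put $\eta_i=0$ otherwise. A finitely supported integer sequence $\rho=(\rho_1,\rho_2,\ldots)$ has \textit{gaps}
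$$g_i=\rho_i-\rho_{i+1}+\eta_i.$$
It is \textit{special} if $g_i\ge0$ and $g_i+g_{i+1}\ge1$ for all $i$. The second condition says that $\rho_i\ge\rho_{i+2}$. So $\rho$ is nonnegative and encodes the bipartition $(\alpha,\beta)=((\rho_1,\rho_3,\ldots),(\rho_2,\rho_4,\ldots))$. The gaps are the differences between consecutive entries of its symbol. Let $\one_k$ be the sequence of $k$ ones followed by zeros. In this notation, \cite[4.5, 4.6, 5.25 and Chapter 12]{Lus84} give the following.
\begin{enumerate}
\item[(a)] The two-sided cells of $W(X_m)$ correspond to the special sequences with sum $m$, and $a=\sum_i(i-1)\rho_i$. The only exception is that in type $D$ a nonzero sequence with $g_i=0$ for all odd $i$ corresponds to two cells, which are exchanged by the diagram automorphism.
\item[(b)] If $\bb$ has sequence $\rho$ and $w$ is the longest element of $S_k$, then the cell $\bb^+$ of $W(X_{m+k})$ containing $\bb\times\{w\}$ has sequence $\rho^+=\rho+\one_k$.
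\item[(c)] Let $z$ count the $i$ with $g_i>0$ and either $i=1$ or $g_{i-1}>0$. If $z>0$, each left cell $\Delta\subset\bb$ has $|\Delta\cap\Delta^{-1}|=2^{\lfloor(z-1)/2\rfloor}$.
\end{enumerate}
In the situation of (b), we have
\begin{equation}\label{content}
\kappa(\bb^+)-\kappa(\bb\times\{w\})=\sum_{i\le k}(2\rho^+_i+\eta_i-2).
\end{equation}
Indeed, the sum of reflections acts on $(\alpha,\beta)$ by twice the sum of all contents, plus $|\alpha|-|\beta|$ in type $B$. The $i$-th new box contributes $2\rho_i^+-i-1+\eta_i$, while $\kappa(\{w\})=-\sum_{i\le k}(i-1)$.

A \textit{pole} is a point $p\in(\frac12\mbZ)^n$ in the closure of $A_0$. Its integer coordinates form \textit{side $0$} and the others form \textit{side $1$}. If side $0$ has $m$ coordinates, the stabilizer of $p$ is the standard parabolic subgroup
$$W_{I(p)}=W(X^0_m)\times W(X^1_{n-m}),$$
where $(X^0,X^1)$ is $(B,B)$, $(B,D)$, $(D,D)$ in types $\widetilde C_n$, $\widetilde B_n$, $\widetilde D_n$ respectively.

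\begin{Definition}
A \textit{state} is a pair $(p,\bb)$ of a pole and a two-sided cell of $W_{I(p)}$. It has two special sequences $\rho^0,\rho^1$, with gaps $g^0,g^1$ formed using $\eta^0,\eta^1$. A generalized Knuth class $\mfK$ \textit{reaches} the state if $x_{I(p)}\in\bb$ for some $x\in\mfK$. A state reached by $\mfK$ is \textit{maximal} if $a(\bb)$ is as large as possible. We call $k$ \textit{movable from side $\epsilon$} if $\rho^\epsilon-\one_k$ is special.
\end{Definition}

Subtracting $\one_k$ lowers the $k$-th gap by one and changes no other gap. So $k$ is movable from side $\epsilon$ if $g^\epsilon_k\ge2$, and also if $g_k^\epsilon=1$ and the adjacent gaps on that side are positive.

\begin{Lemma}\label{transfer}
Let $(p,\bb)$ be a state in which $k$ is movable from side $0$, and put
$$D=\sum_{i\le k}(2\rho^0_i+2\rho^1_i+\eta^0_i+\eta^1_i-2).$$
There are subsets $\Sigma\subset K\subset I(p)$, a two-sided cell $\bb_0=\bb'\times\{w_\Sigma\}\subset\bb$ of $W_K$, and a translation $\tau$ centralizing $W_K$, with the following properties.
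\begin{enumerate}
\item The element $f=v^{-2D}T_\tau^{-1}\varepsilon_{\bb_0}$ is integral. If $k<n$ or the type is $\widetilde C_n$, then $(\tau,W_\Sigma)$ is conjugate to $(\tau_k,S_k)$.
\item If $\mfK$ reaches no state with $a$-value greater than $a(\bb)$, then $\bar f$ maps the span of $\{t_x\mid x\in\mfK,\ x_K\in\bb_0\}$ isometrically into itself.
\item If $(p,\bb)$ is maximal for $\mfK$, then this span is nonzero, and $\mfK$ has a maximal state with sequences $(\rho^0-\one_k,\rho^1+\one_k)$.
\end{enumerate}
The same holds with the two sides exchanged.
\end{Lemma}
\begin{proof}
Let $\omega$ be a vector with $k$ entries $\pm1$, all on side $0$, and with the other entries zero. A hyperplane that meets the open segment from $p$ to $p+\omega/2$ contains it. After applying an element of $W_{I(p)}$ to $\omega$, the segment lies in the closure of $A_0$. Its pointwise stabilizer is then a standard parabolic subgroup
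$$W_K=W(X^0_{m-k})\times W(X^1_{n-m})\times W_\Sigma,\qquad W_\Sigma\cong S_k.$$
By (a) and (b), we can choose $\omega$ so that $\bb$ contains a cell $\bb_0=\bb'\times\{w_\Sigma\}$, where $\bb'$ has sequences $(\rho^0-\one_k,\rho^1)$. Let $\tau$ be the translation by $2\omega$. For the conjugacy statement, first move $\omega$ to $(1,\ldots,1,0,\ldots,0)$ by $W_0$. Then translate by $Q$ to make the first $k$ coordinates of $p$ equal. In types $\widetilde B_n$ and $\widetilde D_n$, the last coordinate takes care of the parity conditions.

We now walk along the line $p+\mbR\omega$. Choose a very small vector $\zeta$ with $p+\omega/4+\zeta\in A_0$. For $0\le i\le4$, let $y_iA_0$ be the alcove containing $p+(2i+1)\omega/4+\zeta$. Thus $y_0=1$ and $y_4=\tau$. Put $K_i=y_i^{-1}Ky_i\subset S$ and $\bb_i=y_i^{-1}\bb_0y_i$, so that $K_4=K$ and $\bb_4=\bb_0$. For $i\geq 1$, let $W_{I_i}$ be the stabilizer of the pole $y_{i-1}^{-1}(p+i\omega/2)$. The hyperplanes separating $y_{i-1}A_0$ from $y_iA_0$ are those that pass through $p+i\omega/2$ and do not contain the line. Hence
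$$y_{i-1}^{-1}y_i=w_{K_{i-1}}w_{I_i},$$
and the lengths of these four elements add up to $\ell(\tau)$. Let $\bb_i^+$ be the two-sided cell of $W_{I_i}$ containing $\bb_{i-1}$, and put
$$f_i=v^{\kappa(\bb_{i-1})-\kappa(\bb_i^+)}\,T_{y_{i-1}^{-1}y_i}^{-1}\,\varepsilon_{\bb_{i-1}}
=\sum_{\bb''}v^{\kappa(\bb'')-\kappa(\bb_i^+)}\,\Theta_{\bb''}\Theta_{\bb_{i-1}},$$
where $\bb''$ runs over the two-sided cells of $W_{I_i}$. Conjugation by $T_{y_{i-1}^{-1}y_i}^{-1}$ carries $\varepsilon_{\bb_{i-1}}$ to $\varepsilon_{\bb_i}$, so $f_i=\varepsilon_{\bb_i}f_i$. The moving coordinates are on side $1$ for odd $i$ and on side $0$ for even $i$. So \eqref{content} gives $f=f_4f_3f_2f_1$.

The term of $\bb''$ vanishes unless the integral idempotent $\varepsilon_{\bb''}\varepsilon_{\bb_{i-1}}$ is nonzero. In that case its reduction is nonzero, so some $u\in\bb''$ has $u_{K_{i-1}}\in\bb_{i-1}$, and $\bb''\le_{LR}\bb_i^+$. Therefore all exponents are negative except that of $\bb_i^+$. By Lemma \ref{twist}, $f_i$ is integral and $\bar f_i=\bar\Theta_{\bb_i^+}\bar\Theta_{\bb_{i-1}}$. This proves (1).

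For (2), let $\mcL_i$ be the span of the $t_x$ with $x\in\mfK$ and $x_{K_i}\in\bb_i$. If $t_x\in\mcL_{i-1}$, then $x_{I_i}\le_Rx_{K_{i-1}}$, while $a(x_{I_i})\le a(\bb)=a(x_{K_{i-1}})$ by hypothesis. So $x_{I_i}\in\bb_i^+$. By Lemma \ref{twist}, $\bar f_i$ maps $\mcL_{i-1}$ isometrically into $\mcL_i$.

For (3), take $x\in\mfK$ with $x_{I(p)}\in\bb$. After one move, $x_{I(p)}$ lies in the right cell of an element of $\bb_0$. Then $x_K\in\bb_0$ by \eqref{restrict}. By the previous paragraph, $\mfK$ reaches the state $(p+\omega/2,\bb_1^+)$, which has the required sequences by (b).
\end{proof}

Now let $\lambda$ be admissible. Define a sequence $\rho$ by
$$\lambda_i=2\rho_i+\eta^0_i+\eta^1_i-1\quad(i\le l),\qquad\rho_i=0\quad(i>l).$$
Note that $l$ is odd in type $\widetilde C_n$ and even in type $\widetilde D_n$. It follows that $\sum\rho_i=n$. The centralizer of $e$ has dimension $\frac12\sum(2i-1)\lambda_i$ in the symplectic case and $\frac12(\sum(2i-1)\lambda_i-l)$ in the orthogonal case. Both equal $\sum(2i-1)\rho_i$, so
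\begin{equation}\label{avalue}
a(\bc)=\dim\mcB_e=\sum_i(i-1)\rho_i.
\end{equation}
Put $G_k=\rho_k-\rho_{k+1}+\eta^0_k+\eta^1_k$. Then $G_k=1+(\lambda_k-\lambda_{k+1})/2$ for $k<l$, and $G_l\ge2$. So $G_k\ge2$ for all $k\le l$, except that $G_j=1$ when $\lambda_j=\lambda_{j+1}$.

\begin{Proposition}\label{normal}
Let $\lambda$ be admissible. Every generalized Knuth class $\mfK\subset\bc$ reaches a state $(p,\bb)$ with $a(\bb)=a(\bc)$, $\rho^0+\rho^1=\rho$ and $g^0_1=\cdots=g^0_l=1$.
\end{Proposition}
\begin{proof}
Take a maximal state, and put $\delta_k=\sum_{i\le k}(\rho_i^0+\rho_i^1-\rho_i)$. Then $\delta_0=0$, and $\delta_k\le0$ for $k\ge l$.

We claim that $\delta_k\le0$ whenever $k<l$ is movable from some side. Let $f$ be as in Lemma \ref{transfer}. By parts (2) and (3) of that lemma, the component of $\bar f$ in $J_\bc$ is not nilpotent. The algebra $J_\bc\otimes\mbC$ is a finite module over its center, which is finitely generated \cite[1.6]{LusIII}. So its simple modules have bounded dimension and its radical is nilpotent. Hence $\bar f$ has a nonzero eigenvalue on some simple module $E$. The characteristic polynomial of $f$ on $E\otimes\mcO$ reduces to that of $\bar f$. So $T_\tau^{-1}$ has an eigenvalue of degree $2D$ in $v$ on
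$$\varepsilon_{\bb_0}(E\otimes\mcK)\subset C_{w_\Sigma}(E\otimes\mcK).$$
Proposition \ref{eigen} gives $D\le\sum_{i\le k}(\lambda_i-1)$, which is the claim.

Suppose $\max_k\delta_k>0$. Let $k_1\le k_2<l$ be the first and last indices where the maximum is attained. We have
$$g^0_k+g^1_k=G_k+2\delta_k-\delta_{k-1}-\delta_{k+1}.$$
If $k_1=k_2$, the right side is at least $G_k+2\ge3$ at $k=k_1$. Otherwise $G_k\ge2$ for some $k\in\{k_1,k_2\}$, and there the right side is at least $G_k+1\ge3$. In both cases one of $g_k^0,g_k^1$ is at least $2$. So $k$ is movable, contrary to the claim.

Thus all $\delta_k\le0$. By (a) and \eqref{avalue}, $a(\bb)-a(\bc)=-\sum_k\delta_k$. Since $a(\bb)\le a(\bc)$, all $\delta_k$ vanish. So $\rho^0+\rho^1=\rho$, $a(\bb)=a(\bc)$ and $g^0_k+g^1_k=G_k$.

It remains to adjust the gaps by Lemma \ref{transfer}(3). Let $k\le l$ with $G_k\ge2$. If $g^0_k\ge2$, then $k$ is movable from side $0$. If $g^0_k=0$, it is movable from side $1$. So we can arrange $g^0_k=1$, and then $g^1_k\ge1$. If after this there is a $j<l$ with $G_j=1$ and $g^0_j=0$, then $g^1_j=1$ and the adjacent gaps on side $1$ are positive. So $j$ is movable from side $1$.
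\end{proof}

\begin{Theorem}\label{finite}
In types $\widetilde B,\widetilde C,\widetilde D$, a left cell of rank $0$ is a single generalized Knuth class. In particular it is left-connected.
\end{Theorem}
\begin{proof}
Here the parts of $\lambda$ are distinct. We first check that the state $(p,\bb)$ in Proposition \ref{normal} does not depend on the class. Its sequences are determined, and $g^0_k,g^1_k\ge1$ for $k\le l$. So neither sequence is exceptional in (a), and a side of type $D$ is nonempty. Points of $(\frac12\mbZ)^n$ with a given number of integer coordinates are conjugate under the group of type $\widetilde C_n$. Since sides of type $D$ are nonempty, this group is the product of its normal subgroup $W$ and its stabilizer of $p$. So these points are $W$-conjugate, and the pole is unique.

The numbers $z$ in (c) are $l+\eta^0_{l+1}$ and $l+\eta^1_{l+1}$. So for a left cell $\Delta\subset\bb$, the set $\Delta\cap\Delta^{-1}$ has $2^{l-1}$ elements in types $\widetilde C_n,\widetilde B_n$, and $2^{l-2}$ elements in type $\widetilde D_n$. In each case this is the order of the abelian group $F$.

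Let $\mcR\subset\bc$ be the right cell of $W$ containing $\Delta^{-1}$. By Theorem \ref{BO}, $\mcR\cap\mcR^{-1}$ is the set of irreducible twisted bundles on $F/F_y\times F/F_y$ for some $y$. There are $|F/F_y|$ orbits, and each carries at most $|F_y|$ such bundles. Therefore
$$\mcR\cap\mcR^{-1}=\Delta\cap\Delta^{-1}\subset W_{I(p)}.$$

Take two generalized Knuth classes in one left cell. They contain elements $x,x'$ with $x_{I(p)},x'_{I(p)}\in\Delta^{-1}$. As $a(\bb)=a(\bc)$, both $x$ and $x'$ lie in $\mcR$. Choose $z$ such that $t_{x'}$ occurs in $t_zt_x$. Then $z\in\mcR\cap\mcR^{-1}=\Delta\cap\Delta^{-1}$. The distinguished involution $d$ of $\Delta$ is also that of $\mcR$, so
$$t_zt_x=\iota(t_z)t_dt_x=\iota(t_z)t_x.$$
Thus $x'$ is obtained from $x$ by a move. The last statement follows from Theorem \ref{known}.
\end{proof}

\begin{Example}
In type $\widetilde C_4$, let $\lambda=(5,3,1)$. Then $\rho=(2,2,0,\ldots)$ and $a(\bc)=2$. The state above has $\rho^0=\rho^1=(1,1,0,\ldots)$, so $\bb$ is the product of the middle cells in $W(B_2)\times W(B_2)$. Number the simple reflections $s_0,\ldots,s_4$ along the Dynkin diagram. For the left cell $\Delta$ of $s_0s_4$, we get $\Delta\cap\Delta^{-1}=\{s_0,s_0s_1s_0\}\times\{s_4,s_4s_3s_4\}$, in agreement with $|F|=4$.
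\end{Example}

\section{The case of rank one}

By Lemma \ref{psi}, a left cell of rank one looks from far away like a line or a half-line. In the first case we have to join its two ends. The next lemma provides the link.

\begin{Lemma}\label{drift}
Let $W$ have type $\widetilde B$, $\widetilde C$ or $\widetilde D$, and suppose $F^\circ$ is a one-dimensional torus. Then every left cell $\Gamma\subset\bc$ contains an infinite generalized Knuth class.
\end{Lemma}
\begin{proof}
Here $\lambda$ is admissible with $\lambda_j=\lambda_{j+1}$. In a state given by Proposition \ref{normal}, $j$ is movable from side $0$. Apply Lemma \ref{transfer} with $k=j$, so that $D=\sum_{i\le j}(\lambda_i-1)$, and write $\varepsilon=\bar\varepsilon_{\bb_0}$. Part (2) of that lemma applies to every class in $\bc$. Hence $\overline{f^*}\bar f=\varepsilon$ in $J_\bc$, and $\bar f$ is invertible on $\varepsilon E$ for every simple $J_\bc$-module $E$.

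Let $d\in\Gamma$ be the distinguished involution. The space $\varepsilon Jt_d\otimes\mbC$ is finitely generated over the center of $J_\bc\otimes\mbC$. It is infinite-dimensional by \eqref{restrict} and Lemma \ref{psi}, so its support is infinite.

Suppose all classes in $\Gamma$ are finite. Then each basis vector of $\varepsilon Jt_d$ is killed by a nonzero polynomial in $\bar f$. By finite generation, one such polynomial $q$ kills the whole space. Taking subquotients of $Jt_d\otimes\mbC$, we obtain infinitely many simple modules $E$ with $\varepsilon E\ne0$ and $q(\bar f)\varepsilon E=0$. For each of them, $T_\tau^{-1}$ has an eigenvalue on $C_{w_\Sigma}(E\otimes\mcK)$ with leading term $\theta v^{2D}$, where $\theta$ is a nonzero root of $q$.

The subspace $L$ in Proposition \ref{eigen} then has the largest possible total weight. So it is the sum of the lines of weights $\lambda_1-1,\ldots,\lambda_{j-1}-1$ in $\ker e$ and a line in the plane of weight $\lambda_j-1$. The group $\widetilde F$ acts on this plane through $O_2$ and on the other weight spaces of $\ker e$ by signs, and its action on $\ker e$ has finite kernel. So $\theta^{\pm1}$ is the square of an eigenvalue of $s_E$ on the plane. This leaves finitely many classes $s_E$, hence finitely many $E$, which is a contradiction.
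\end{proof}

\begin{Definition}
A left cell $\Delta$ is \textit{almost connected} if it has rank $0$ and is left-connected, or if it has rank $1$ and one component contains all but finitely many of its elements. We denote the component in question by $\Delta^\circ$.
\end{Definition}

\begin{Proposition}\label{one}
If all irreducible factors of $\Phi$ are of classical type, then every left cell $\Gamma$ of rank at most $1$ is almost connected.
\end{Proposition}
\begin{proof}
Left cells of a product are products of left cells, and ranks add. So by Theorems \ref{known} and \ref{finite}, the statement holds in rank $0$, and we may assume that $W$ has type $\widetilde B,\widetilde C$ or $\widetilde D$ and that $\Gamma$ has rank $1$.

Choose the threshold $R'\ge R$ so that neighbors of $R'$-deep elements are $R$-deep. By \eqref{count}, all but finitely many $x\in\Gamma$ have $\cork P(x)\ge1$. For such $x$, the left cell of the pattern has rank $0$ by Corollary \ref{rank}, so it is left-connected. By Theorem \ref{levi}(1) and (3), all neighbors of $x$ then lie in the component of $x$.

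By Lemma \ref{psi}, there are therefore components $Z_+,Z_-$ such that, for any fixed $b$, the elements within distance $b$ of $\psi(\mu)$ lie in $Z_\pm$ once $\pm\mu$ is large. Moreover $\Gamma\setminus(Z_+\cup Z_-)$ is finite. We must show that $Z_+=Z_-$.

If some element of $F_y$ inverts $T$, then $\psi(\mu)$ contains $E_{-\mu}$. So it is at bounded distance from $\psi(-\mu)$, and we are done.

Otherwise $F^\circ=T$ is central in $F_y$, and $F_y$ has a character $\chi$ that is nontrivial on $T$. Right multiplication by $t_\chi$ permutes $\Gamma$. It has finitely many orbits on $\Irr(F_y)$, hence on $\Gamma$ by Lemma \ref{psi}(2). It commutes with every $\iota(J_I)$, so it permutes the generalized Knuth classes. The infinite class of Lemma \ref{drift} meets some orbit twice, so it is stable under $\chi^m$ for some $m>0$. Take $x$ in this class, with $t_x$ occurring in $t_zt_U$. Then $t_xt_\chi^{im}$ occurs in $t_zt_{U\otimes\chi^{im}}$. Letting $i\to\pm\infty$, we see that the class meets both $Z_+$ and $Z_-$. It is left-connected, so $Z_+=Z_-$.
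\end{proof}

\section{The main theorem}

We first give the reduction to rank at most one. It is valid in every type.

\begin{Proposition}\label{reduce}
Let $\Gamma$ be a left cell of rank $r\ge2$ in an affine Weyl group. Suppose that, for every $P$ with $\cork P\ge r-1$, all left cells of $W_M$ of rank at most $1$ are almost connected. Then $\Gamma$ has a component that contains all but $O(N^{r-1})$ of its elements of length at most $N$.
\end{Proposition}
\begin{proof}
As $\Delta$ runs over the left cells in the hypothesis, the sets $\Delta\setminus\Delta^\circ$ contain finitely many elements in total. Choose $R_1\ge R$ such that $|\alpha(\xi_x)|<R_1$ for all $\alpha\in\Phi_M$ whenever $\pi_M(x)$ is one of these elements.

Call $P$ \textit{suitable} for $x\in\Gamma$ if $\cork P\ge r-1$ and $x$ is $R_1$-deep for $P$. In that case the left cell $\Delta$ of $\pi_M(x)$ has rank at most $1$, by Corollary \ref{rank}. By Theorem \ref{levi}(3), the $R$-deep elements with pattern in $\Delta^\circ$ lie in one component. We call this component the \textit{color} of $x$.

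The color does not depend on the suitable datum. If $\pi_M(x)\in\Delta^\circ$, it is the component of $x$ itself. If not, then $\Delta$ has rank $1$, so $\cork P=r-1$. By the choice of $R_1$, any suitable $P'$ has $\Phi_{M'}\supset\Phi_M$. Comparing coranks gives $\Phi_{M'}=\Phi_M$, and the signs of the $\alpha(\xi_x)$ then give $P'=P$.

Choose the threshold $R'\ge R_1$ so that neighbors of $R'$-deep elements are $R_1$-deep. Call $x\in\Gamma$ \textit{good} if $\cork P(x)\ge r-1$, and \textit{bad} otherwise. We have the following three facts.
\begin{enumerate}
\item[(i)] A good element has the same color as all of its neighbors, by Theorem \ref{levi}(1).
\item[(ii)] There are $O(N^{r-2})$ bad elements of length at most $N$, by \eqref{count}.
\item[(iii)] If $\cork P(x)=r$, then $\Delta$ has rank $0$, so $x$ belongs to its color. By \eqref{count}, this covers all but $O(N^{r-1})$ elements of length at most $N$.
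\end{enumerate}

For each edge of the lattice $\mbZ^r$, fix a path of bounded length in $\Gamma$ between the images of its ends under $\psi$. Call the edge bad if this path contains a bad element. By (ii) and Lemma \ref{psi}, the cube $Q_N=[-N,N]^r\cap\mbZ^r$ has $O(N^{r-2})$ bad edges.

Join each pair of points of $Q_N$ by the lattice path that adjusts the coordinates one after another. Each edge lies on $O(N^{r+1})$ of these paths, so $O(N^{2r-1})$ of the paths use a bad edge. Hence some point of $Q_N$ is joined to all but $O(N^{r-1})$ points of $Q_N$ by paths without bad edges. By (i), the images of these points all have one color $\Gamma^\circ$. For large $N$ this color does not depend on $N$, since $Q_{N+1}\setminus Q_N$ has $O(N^{r-1})$ points.

By Lemma \ref{psi}, there is a constant $b$ such that each $x\in\Gamma$ of length at most $N$ is joined to $\psi(Q_{bN})$ by a path of length at most $b$. For all but $O(N^{r-1})$ such $x$, this path has no bad element and ends at an element of color $\Gamma^\circ$. Then $x$ has color $\Gamma^\circ$, and (iii) finishes the proof.
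\end{proof}

\begin{Theorem}\label{main}
Let $W$ be an affine Weyl group of classical type, and let $\Gamma$ be a left cell of rank $r$. Then $\Gamma$ has a unique left-connected component $\Gamma^\circ$ such that
$$\#\{x\in\Gamma^\circ\mid\ell(x)\le N\}\asymp N^r,\qquad\#\{x\in\Gamma\setminus\Gamma^\circ\mid\ell(x)\le N\}=O(N^{r-1}).$$
It contains every element of $\Gamma$ that is $R$-deep for a parabolic datum of corank $r$.
\end{Theorem}
\begin{proof}
For $r\le1$ the second estimate is Proposition \ref{one}. For $r\ge2$ it follows from Propositions \ref{one} and \ref{reduce}, since every $\Phi_M$ has classical factors. The first estimate and the uniqueness then follow from Lemma \ref{psi}.

Suppose $x\in\Gamma$ is $R$-deep for a datum of corank $r$. By Theorem \ref{levi}(3), its component contains all $R$-deep elements with the same pattern. There are $\asymp N^r$ of these of length at most $N$, so this component is $\Gamma^\circ$.
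\end{proof}

\begin{Corollary}
Let $\bc$ be a two-sided cell of rank $r$ in an affine Weyl group of classical type.
\begin{enumerate}
\item The map $\Gamma\mapsto\Gamma^\circ$ is a bijection from the left cells in $\bc$ to the left-connected components of $\bc$ of positive lower density in $\bc$.
\item All but $O(N^{r-1})$ of the elements of $\bc$ of length at most $N$ are connected to each other inside $\bc$ by left and right multiplications by simple reflections.
\end{enumerate}
\end{Corollary}
\begin{proof}
Part (1) is immediate. For left cells $\Gamma_1,\Gamma_2\subset\bc$, the set $\Gamma_1\cap\Gamma_2^{-1}$ has $\asymp N^r$ elements of length at most $N$, by Lemma \ref{psi}. So $\Gamma_1^\circ$ meets the right-connected set $(\Gamma_2^\circ)^{-1}$. This gives (2).
\end{proof}

\begin{Corollary}
The conclusion of Theorem \ref{main} also holds for all left cells of rank $r\ge2$ in types $\widetilde F_4$ and $\widetilde E_6$, of rank $r\ge3$ in type $\widetilde E_7$, and of rank $r\ge4$ in type $\widetilde E_8$.
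\end{Corollary}
\begin{proof}
In these cases $\cork P\ge r-1$ forces all factors of $\Phi_M$ to be classical. So Propositions \ref{one} and \ref{reduce} apply.
\end{proof}

\begin{Remark}
To prove Lusztig's conjecture in the classical types, it remains to show that $\Gamma\setminus\Gamma^\circ$ is empty when $r>0$. Theorem \ref{levi} says nothing about elements close to the identity, and the concavity argument in Proposition \ref{normal} needs almost all $G_k$ to be at least $2$. So a further idea is needed for Jordan types with many equal or nearly equal parts.
\end{Remark}

\end{document}
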